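\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{brule}[lemma]{Branching Rule}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\MDC}{\textsc{MDC}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\opt}{\operatorname{opt}}

\title{Tight Bounds for \textsc{Maximum Degree Contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Maximum Degree Contraction} asks whether at most $k$ edge contractions can bring the maximum degree of a graph down to $d$. The fastest known algorithms run in time $(d+k)^{2k}n^{\OO(1)}$ and $2^{\OO(dk)}n^{\OO(1)}$. We improve both by solving the problem in time $\binom{d+2}{2}^k$ times the size of the graph. We prove that the exponent $\OO(k\log d)$ is optimal in both $k$ and $d$ unless $\FPT=\Wone$. For each fixed $d\ge3$ this assumption is also necessary: a $2^{o(k)}n^{\OO(1)}$ time algorithm exists if and only if $\FPT=\Wone$.

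Saurabh and Tale ruled out a polynomial compression when $d$ is part of the parameter, and asked whether there is a lossy kernel of polynomial size. We show that, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, neither exists for any fixed $d\ge3$, even if a loss of a factor $k^{1-\varepsilon}$ is allowed. For $d\le2$ there is a polynomial kernel.
\end{abstract}

\section{Introduction}

A graph modification problem asks for a few operations that bring a given graph into a prescribed class. Suppose the class consists of the graphs of maximum degree at most $d$. If the operation is vertex deletion, the problem has a kernel whose size is polynomial in $d$ and the number of deletions~\cite{FGMN}. Edge contraction behaves differently, because a contraction that lowers one degree can raise another. This article is about the resulting problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
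\textsc{Maximum Degree Contraction} (\MDC)\hfill\textbf{Parameter:} $k+d$\\
\textbf{Input:} A graph $G$ on $n$ vertices and integers $k,d$.\\
\textbf{Question:} Can at most $k$ edges be contracted so that the resulting simple graph has maximum degree at most $d$?
\end{minipage}}
\medskip

Belmonte, Golovach, van 't Hof and Paulusma~\cite{BGHP} showed that \MDC\ is polynomial-time solvable for $d\le1$ and $\mathsf{NP}$-hard for every fixed $d\ge2$. They gave an algorithm with running time $(d+k)^{2k}n^{\OO(1)}$, and a linear vertex kernel for connected graphs when $d=2$. Saurabh and Tale~\cite{ST} gave an algorithm with running time $2^{\OO(dk)}n^{\OO(1)}$. They also excluded running time $n^{o(k)}$ under the Exponential Time Hypothesis (ETH), and a polynomial compression for the parameter $k+d$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$. In both of their reductions, $d$ grows with the instance. We know of no later improvement of these results.

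The base of the first running time depends on $k$, and the base of the second is exponential in $d$. Our first result avoids both drawbacks.

\begin{theorem}\label{thm:alg}
For $d\ge1$, \MDC\ can be solved deterministically in time $\OO\bigl(\binom{d+2}{2}^{k}(n+|E(G)|)\bigr)$ and polynomial space.
\end{theorem}

The proof also shows that there are at most $\binom{d+2}{2}^k$ minimal solutions. This bound is attained for all $k$ and $d\ge1$.

Next we ask whether the decision problem can be solved faster. Two recent manuscripts report refutations of ETH~\cite{OpenAI,Claude}, which leaves the running time lower bound of~\cite{ST} without its premise. We rely on $\FPT\ne\Wone$ instead. Throughout, little-o is effective: $o(x)$ stands for $x/\varphi(x)$, where $\varphi$ is computable, nondecreasing and unbounded.

\begin{theorem}\label{thm:lb}
Unless $\FPT=\Wone$, \MDC\ has no algorithm with any of the following running times, where $f$ is computable:
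\begin{enumerate}
\item[(a)] $2^{o(k)}n^{\OO(1)}$, for any one fixed $d\ge3$;
\item[(b)] $f(k)\,d^{o(k)}n^{\OO(1)}$;
\item[(c)] $f(d)\,2^{k\cdot o(\log d)}n^{\OO(1)}$.
\end{enumerate}
\end{theorem}

Part (b) recovers the $(d+k)^{o(k)}$ lower bound of~\cite{ST} under the new assumption. For fixed $d$, no weaker assumption would suffice.

\begin{theorem}\label{thm:equiv}
For every fixed $d\ge3$, \MDC\ can be solved in time $2^{o(k)}n^{\OO(1)}$ if and only if $\FPT=\Wone$.
\end{theorem}

Finally, we determine the values of $d$ for which there is a polynomial kernel, and answer the question about lossy kernels with which~\cite{ST} ends.

\begin{theorem}\label{thm:kernel}
Fix $d$ and parameterize \MDC\ by $k$. If $d\le2$, there is a polynomial kernel. If $d\ge3$ then, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, there is neither a polynomial compression nor a $\rho$-approximate kernel of polynomial size, for any $\rho=\OO(k^{1-\varepsilon})$ with $\varepsilon>0$.
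\end{theorem}

The ratio $k+1$ is trivial to achieve. All our lower bounds hold for graphs in which one vertex has degree $d+1$ and every other vertex has degree at most $d$.

Several ideas in the lower bounds come from earlier work. Saurabh and Tale~\cite{ST} already use pendant vertices to consume degree and trees to encode choices. Kratsch and Wahlstr\"om~\cite{KW} use propagation of forced modifications to exclude kernels. Encoding an $r$-clique with a budget logarithmic in the size of the graph follows Cai and Juedes~\cite{CJ} and Chen and Grohe~\cite{CG}. It was recently used to replace ETH by $\FPT\ne\Wone$ for other problems~\cite{Molter,KPSXZ,ALSX}. Equivalences like Theorem~\ref{thm:equiv} are proved in~\cite{Exactly} for \textsc{Set Cover}, \textsc{Steiner Tree}, \textsc{Connected Vertex Cover} and \textsc{Directed $k$-Path}. The main new construction here is a family of gadgets that works at degree three and remains sound however many of its edges are contracted.

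Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:alg} the algorithm. Section~\ref{sec:gap} gives the reduction behind all the lower bounds. We prove Theorems~\ref{thm:lb} and~\ref{thm:equiv} in Section~\ref{sec:lb} and Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$, and logarithms are binary.

\subsection{Graph Contraction}

Graphs are finite and simple. For a vertex set $S$, the set $N[S]$ consists of $S$ and its neighbors, and $N(S)=N[S]\setminus S$. Let $\PP$ be a partition of $V(G)$ into \emph{parts}. The \emph{quotient} $G/\PP$ has the parts as vertices, and two distinct parts are adjacent if an edge of $G$ joins them. The \emph{degree} of a part is its degree in $G/\PP$. The \emph{cost} of $\PP$ is $|V(G)|-|\PP|$. A part is \emph{big} if it has at least two vertices. Note that a singleton part $\{v\}$ has degree at most $\deg_G(v)$.

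A \emph{witness structure} is a partition whose parts induce connected subgraphs. The graphs obtainable by at most $k$ contractions are exactly the quotients by witness structures of cost at most $k$.

\subsection{Maximum Degree Contraction}

A witness structure is \emph{feasible} if every part has degree at most $d$. Let $\opt_d(G)$ be the least cost of a feasible witness structure, so that \MDC\ asks whether $\opt_d(G)\le k$. The following bounds are essentially in~\cite{ST}.

\begin{observation}\label{obs:basic}
Let $\W$ be feasible and of cost at most $k$, and let $X$ be the union of its big parts. Then $|X|\le2k$ and $|N(X)|\le dk$. Every vertex of degree greater than $d$ lies in $N[X]$. Every vertex has degree at most $d+k$, and has at most $d$ neighbors outside $X$.
\end{observation}
\begin{proof}
There are at most $k$ big parts, with at most $2k$ vertices in total, and each has at most $d$ neighboring parts. A vertex outside $N[X]$ keeps its degree in $G/\W$. The last two statements hold because the closed neighborhood of a vertex meets at most $d+1$ parts.
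\end{proof}

Our reductions first produce a graph $K$ with weights $w\colon V(K)\to\mathbb{Z}_{\ge0}$. A witness structure of $K$ is \emph{$w$-feasible} if
\[
w(W)+\deg(W)\le d\qquad\text{for every part }W,
\]
where $w(W)$ is the total weight of $W$. Long pendant paths simulate the weights.

\begin{lemma}\label{lem:weights}
Let $d\ge2$ and $L\ge1$. Obtain $G$ from $K$ by attaching, at every vertex $v$, $w(v)$ pendant paths with $L$ new vertices each. If $K$ has a $w$-feasible witness structure of cost at most $k$, then $\opt_d(G)\le k$. If $K$ has no $w$-feasible witness structure, then $\opt_d(G)\ge L$.
\end{lemma}
\begin{proof}
For the first statement, add the new vertices as singletons. For the second, suppose $G$ has a feasible witness structure of cost less than $L$. Its parts have at most $L$ vertices, and their nonempty intersections with $V(K)$ form a witness structure of $K$. Let $W$ be a part that meets $K$. Each path attached to $W\cap V(K)$ has a first vertex outside $W$, and the part of that vertex lies inside the path. This gives $w(W\cap V(K))$ distinct neighbors of $W$ in addition to those that meet $K$. So the witness structure of $K$ is $w$-feasible.
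\end{proof}

\subsection{Parameterized Complexity}

We refer to~\cite{book} for standard notions. In \MCC, the input is a graph $H$ whose vertices are partitioned into classes $V_1,\dots,V_r$, with $r\ge2$. The question is whether some clique has one vertex in each class. We assume that every two classes are joined by an edge, since otherwise the answer is trivially no. The problem is $\mathsf{NP}$-complete, and $\Wone$-complete when parameterized by $r$. We write $n_H=|V(H)|$.

A \emph{polynomial compression} maps an instance, in polynomial time, to an equivalent instance of some problem, of size $k^{\OO(1)}$. Lossy kernels were defined by Lokshtanov, Panolan, Ramanujan and Saurabh~\cite{LPRS}. In their framework, a feasible solution of cost $c$ has \emph{value} $\min\{c,k+1\}$. A \emph{$\rho$-approximate kernel of polynomial size} consists of two polynomial-time algorithms. The first outputs an instance of size $k^{\OO(1)}$. The second is given both instances, and turns any $c$-approximate solution of the output into a $c\rho$-approximate solution of the input.

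In an \emph{oracle protocol}, a polynomial-time player holds the input and talks to a computationally unbounded player who does not see it. The \emph{cost} of the protocol is the number of bits that the first player sends.

\begin{proposition}[Dell and van Melkebeek~\cite{DvM}]\label{prop:dvm}
Let $\Pi$ be a language and let $t(\ell)\ge1$ be polynomially bounded. Suppose an oracle protocol of cost $\OO(t(\ell)\log t(\ell))$ decides whether at least one of $t(\ell)$ strings of length at most $\ell$ belongs to $\Pi$. Then $\Pi\in\mathsf{coNP}/\mathrm{poly}$.
\end{proposition}

\section{A Faster FPT Algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. The algorithm of~\cite{BGHP} branches on an edge to contract, and a vertex can have $d+k$ incident edges. We branch on a pair of vertices that end up in the same part, whether or not they are adjacent. Connectivity is restored later.

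\paragraph{Algorithm.}
We maintain a partition $\PP$ of $V(G)$ whose parts need not be connected. Initially all parts are singletons. If $\PP$ is a feasible witness structure, we report it and end the current branch. Otherwise, if $\PP$ has cost $k$, we abandon the branch. In the remaining case we apply the first applicable rule below.

\begin{brule}\label{br:degree}
If some part has degree at least $d+1$, take it together with $d+1$ of its neighbors. For each pair among these $d+2$ parts, recurse with that pair merged.
\end{brule}

\begin{brule}\label{br:connect}
Take a part $Z$ that is not connected. For each neighbor of $Z$ in $G/\PP$, recurse with $Z$ merged with that neighbor.
\end{brule}

\begin{lemma}\label{lem:branch}
Suppose $\PP$ refines a feasible witness structure $\W$, and a rule is applied to $\PP$. Then one of the resulting partitions refines $\W$.
\end{lemma}
\begin{proof}
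In Rule~\ref{br:degree}, let $W\in\W$ contain the part of degree at least $d+1$. Each of the $d+2$ chosen parts lies in $W$ or in one of its at most $d$ neighbors in $G/\W$. So two of them lie in the same part of $\W$.

In Rule~\ref{br:connect}, let $W\in\W$ contain $Z$. Since $W$ is connected and $Z$ is not, some edge joins $Z$ to a vertex of $W\setminus Z$. The part of $\PP$ containing that vertex is a neighbor of $Z$ and lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Every reported partition is feasible and has cost at most $k$. Conversely, let $\W$ be feasible and of cost at most $k$. By Lemma~\ref{lem:branch}, some branch consists entirely of refinements of $\W$. A refinement of $\W$ of cost $k$ equals $\W$, so this branch is not abandoned and ends in a report.

Each merge raises the cost by one, so the depth is at most $k$. Rule~\ref{br:degree} creates $\binom{d+2}{2}$ branches. Rule~\ref{br:connect} creates at most $d$, since it is used only when all degrees are at most $d$. At each node, the quotient and the components of the parts can be computed in linear time.
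\end{proof}

Call a feasible witness structure \emph{minimal} if no other feasible witness structure refines it. The proof shows that every minimal one of cost at most $k$ is reported, so there are at most $\binom{d+2}{2}^k$ of them. The disjoint union of $k$ copies of $K_{d+2}$ has exactly this many: contract any one edge in each copy.

\section{A Gap Reduction}\label{sec:gap}

In this section we prove the following lemma.

\begin{lemma}\label{lem:gap}
There are an integer constant $C$ and an algorithm that, given an instance $(H,r)$ of \MCC\ and integers $d\ge3$ and $L\ge1$, constructs a graph $G$ in time $(n_HdL)^{\OO(1)}$ such that:
\begin{itemize}
\item if $(H,r)$ is a yes-instance, then $\opt_d(G)\le k_0:=Cr^2\lceil\log n_H/\log d\rceil$;
\item if $(H,r)$ is a no-instance, then $\opt_d(G)\ge L$.
\end{itemize}
One vertex of $G$ has degree $d+1$, and all others have degree at most $d$.
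\end{lemma}

We first express the clique problem as a system of local implications. We then simulate this system by a weighted graph, in one way for large $d$ and in another way for small $d$.

\subsection{Selection Systems}

\begin{definition}
A \emph{$\Delta$-system} is a digraph whose vertices, called \emph{atoms}, have type AND or OR and are partitioned into \emph{groups}. One atom of in-degree zero is the \emph{root}. We require the following.
\begin{itemize}
\item[(S1)] In-degrees, out-degrees and group sizes are at most $\Delta$. Every OR atom has at least two out-neighbors.
\item[(S2)] Identifying each group to one vertex and forgetting directions gives a multigraph with no loops, parallel edges or triangles.
\end{itemize}
A \emph{model} is a set of atoms that contains the root, at most one atom of each group, all out-neighbors of each of its AND atoms, and at least one out-neighbor of each of its OR atoms.
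\end{definition}

\begin{lemma}\label{lem:system}
Given $(H,r)$ and integers $\Delta\ge2$ and $h$ with $n_H\le\Delta^h$, one can construct a $\Delta$-system in time $(n_Hh\Delta)^{\OO(1)}$. It has a model with at most $8r^2h$ atoms if $(H,r)$ is a yes-instance, and no model otherwise.
\end{lemma}
\begin{proof}
Name the vertices of $H$ by distinct words in $[\Delta]^h$, and do the same for the indices $1,\dots,r$. For every edge $uv$ with $u\in V_i$, $v\in V_j$ and $i<j$, create the following atoms. Atoms with the same name are identical.
\begin{itemize}
\item Every prefix of the word $ijuv$ is a \emph{selection atom}, with arcs to the selection atoms that extend it by one letter. The empty word is the root.
\item For every nonempty prefix $\sigma$ of the word $uv$ there is a \emph{check atom} $(i,\sigma)$. For every nonempty prefix $\sigma$ of $vu$ there is a check atom $(j,\sigma)$. A check atom whose word has length at least two has an arc to the check atom obtained by deleting the last letter.
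\end{itemize}
Add arcs from $ijuv$ to $(i,uv)$ and $(j,vu)$. The selection atoms of length at least $2h$ and less than $4h$ that have two or more out-neighbors have type OR. All other atoms have type AND. Check atoms $(i,\sigma)$ with $|\sigma|\le h$ are in the same group if they agree except for the last letter of $\sigma$. All other groups are singletons.

Finally, subdivide every arc by a new AND atom that forms its own group. Condition (S1) holds. No original arc has both ends in one group, so the subdivision gives (S2).

Suppose $u_1,\dots,u_r$ is a multicolored clique. Take the atoms created for its edges, and the atoms that subdivide arcs between them. This is a model. It has at most $4r^2h$ atoms of each of these two kinds.

Conversely, consider a model. For all $i<j$ it contains the word $ij$, and hence some word $ijuv$. It therefore contains $(i,u)$ and $(j,v)$, with all their nonempty prefixes. It cannot contain $(i,u)$ and $(i,u')$ for distinct vertices $u,u'$, because their shortest distinct prefixes lie in one group. So the chosen edges use a single vertex of each class, and they form a clique.
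\end{proof}

\subsection{Large Degree Bounds}

\paragraph{Reduction.}
Take a $\Delta$-system with $\Delta\ge2$, put $\gamma=3\Delta^2$, and suppose $d\ge4\gamma$. Let $g(\alpha)$ denote the group of an atom $\alpha$. The graph $K$ has a vertex $t_\alpha$ for every atom, a vertex $c_g$ for every group, and a vertex $s$. Put $P_\alpha=\{t_\alpha,c_{g(\alpha)}\}$.
\begin{itemize}
\item Join the two vertices of every $P_\alpha$.
\item For every arc $\alpha\to\beta$, join $t_\alpha$ to both vertices of $P_\beta$.
\item Join $s$ to both vertices of $P_{\alpha_0}$, where $\alpha_0$ is the root.
\end{itemize}
Let $\delta_\alpha=|N(P_\alpha)|$, so that $\delta_\alpha\le(\Delta-1)+\Delta^2+2\Delta+1<\gamma$. Let $\tau_\alpha$ be the out-degree of $\alpha$ if it has type AND, and let $\tau_\alpha=1$ otherwise. Set
\[
w(s)=d-1,\qquad w(c_g)=\gamma,\qquad w(t_\alpha)=d-\gamma-\delta_\alpha+\tau_\alpha .
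\]
Then $d/2\le d-2\gamma<w(t_\alpha)\le d-\gamma$. Every vertex other than $s$ has degree at most $\gamma$, so its weight and degree sum to at most $d$.

\begin{lemma}\label{lem:large}
A model $S$ yields a $w$-feasible witness structure of $K$ of cost $|S|$. If $K$ has a $w$-feasible witness structure, then the system has a model.
\end{lemma}
\begin{proof}
Given $S$, let the big parts be the pairs $P_\alpha$ with $\alpha\in S$. They are disjoint. The vertex $s$ has one neighboring part. For $\alpha\in S$, the set $N(P_\alpha)$ contains at least $\tau_\alpha$ big parts. So $P_\alpha$ has degree at most $\delta_\alpha-\tau_\alpha=d-w(P_\alpha)$.

Conversely, take a $w$-feasible witness structure. A set has weight greater than $d$ if it contains $s$ and another vertex, or two $t$-vertices, or a $t$-vertex and two $c$-vertices. The $c$-vertices are pairwise nonadjacent. Hence every big part is an edge $t_\eta c_g$.

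Let $S$ be the set of atoms $\alpha$ for which $P_\alpha$ is a part. It has at most one atom of each group. The constraint at $s$ puts the root in $S$. For $\alpha\in S$, the constraint at $P_\alpha$ says that at least $\tau_\alpha$ big parts lie inside $N(P_\alpha)$.

Let $\{t_\eta,c_g\}$ be one of these parts. Since $c_g\in N(P_\alpha)$, we have $g=g(\beta)$ for an out-neighbor $\beta$ of $\alpha$. Since $t_\eta$ is adjacent to $c_g$, the atom $\eta$ lies in $g(\beta)$ or has an arc into it. Since $t_\eta\in N(P_\alpha)$, the atom $\eta$ lies in $g(\alpha)\setminus\{\alpha\}$, has an arc into $g(\alpha)$, or is an out-neighbor of $\alpha$. Unless $\eta=\beta$, each combination violates (S2). Thus $\alpha$ has at least $\tau_\alpha$ out-neighbors in $S$, and $S$ is a model.
\end{proof}

\subsection{Small Degree Bounds}

The next construction works for every $d\ge3$ and spends $\OO(d)$ contractions per atom of a model.

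\paragraph{Reduction.}
Put $\lambda=3(d+1)$. A \emph{ladder} consists of two paths $a_1\cdots a_{2\lambda+1}$ and $b_1\cdots b_{2\lambda+1}$, called its \emph{rails}, and vertices $m_i$ of weight $d-2$, where $m_i$ is adjacent to $a_i$ and $b_i$. The set $\{a_i,m_i,b_i\}$ is the $i$-th \emph{rung}. To attach an end of a ladder to a pair $(x,y)$ of \emph{ports} of a gadget, we join the end of the $a$-rail to $x$ and the end of the $b$-rail to $y$. The ladder is then an \emph{arm} of the gadget.

We use three kinds of gadgets. Weights that are not mentioned are zero.
\begin{itemize}
\item The \emph{source} is a vertex $s$ of weight $d-1$. It has one arm, with ports $(s,s)$.
\item A \emph{junction} has two vertices $x,y$ and three arms, each an \emph{input} or an \emph{output}. Every input has ports $(x,y)$. An output $j$ has ports $(x_j,y_j)$, which are two further vertices with edges $xx_j$, $yy_j$, $x_jy_j$ and weight $w(x_j)=d-3$. A \emph{fork} is a junction with two inputs and one output. A \emph{choice} is a junction with one input and two outputs.
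\item A \emph{conflict} has two arms, with ports $(x_1,y_1)$ and $(x_2,y_2)$, and four more vertices $c,c',p,q$. Its edges are
\[
cc',\quad cx_1,\ cx_2,\quad c'y_1,\ c'y_2,\quad px_1,\ py_2,\quad qy_1,\ qx_2 .
\]
We set $w(c)=d-3$ and $w(p)=w(q)=d-2$.
\end{itemize}

Given a $2$-system, we build $K$ as follows. Every atom $\alpha$ gets a \emph{line}, which is a sequence of ladders in which consecutive ladders are the two inputs of a fork. A line has two free ends. Its forks, of which there are at most three, are the following.
\begin{itemize}
\item If $\alpha$ has type AND, there is a fork for each out-neighbor $\beta$. Its output is attached at a free end of the line of $\beta$.
\item If $\alpha$ has type OR, there is a fork whose output is an auxiliary ladder. The other end of this ladder is the input of a choice. The outputs of the choice are attached at free ends of the lines of the two out-neighbors of $\alpha$.
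\item If $\alpha$ is in a group of size two, there is a fork whose output is an auxiliary ladder. The other ends of the two auxiliary ladders of the group are the arms of a conflict.
\end{itemize}
A free end of the line of the root is attached to the source. There are enough free ends because in-degrees are at most two. No ladder is attached twice to the same gadget. At every vertex other than $s$, weight and degree sum to at most $d$.

Call a set $\A$ of ladders \emph{consistent} if it satisfies four conditions:
\begin{enumerate}
\item it contains the arm of the source;
\item if it contains an input of a fork, it contains all three arms of that fork;
\item if it contains the input of a choice, it contains an output of that choice;
\item it does not contain both arms of a conflict.
\end{enumerate}
The lines and auxiliary ladders of the atoms of a model $S$ form a consistent set of at most $6|S|$ ladders. Conversely, a consistent set contains all or none of the ladders of each line, and the atoms whose lines it contains form a model.

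The idea behind the construction is that a contracted rung has room for only two neighbors. This forces the next rung to be contracted as well, so a ladder carries one bit. The next two lemmas make this precise.

\begin{lemma}\label{lem:forward}
A consistent set $\A$ yields a $w$-feasible witness structure of $K$ of cost at most $12(d+2)|\A|$.
\end{lemma}
\begin{proof}
Make every rung of every ladder in $\A$ a part. The other big parts are the following.
\begin{itemize}
\item At a junction with an input in $\A$, pick an output $j\in\A$ and take $\{x,y,x_j,y_j\}$. If there is a second output $i$, also take $\{x_i,y_i\}$.
\item At a junction with no input in $\A$, take $\{x_j,y_j\}$ for each output $j\in\A$.
\item At a conflict with arm $1$ in $\A$, take $\{x_1,c,c',y_1\}$, $\{p,y_2\}$ and $\{q,x_2\}$. If arm $2$ is in $\A$, take $\{x_2,c,c',y_2\}$, $\{p,x_1\}$ and $\{q,y_1\}$.
\end{itemize}
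The two ports of each arm in $\A$ lie in one part, so every contracted rung has degree at most two. The listed parts that contain $p$ or $q$ have weight $d-2$ and degree two. The other listed parts have weight $d-3$ and degree at most three. The source has degree one, and all other singletons satisfy their constraints. Each ladder in $\A$ pays $2(2\lambda+1)$ for its rungs and at most $5$ at each end, which is at most $12(d+2)$ in total.
\end{proof}

\begin{lemma}\label{lem:backward}
Let $\W$ be a $w$-feasible witness structure of $K$, of any cost. Call a ladder \emph{active} if its middle rung is contained in one part. Then the active ladders form a consistent set.
\end{lemma}

We prove the lemma through a series of claims. Call the vertices $m_i$, $p$ and $q$ \emph{heavy}. A part is \emph{heavy} if it contains a heavy vertex, and \emph{light} otherwise. Since $d\ge3$, feasibility gives the following facts.
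\begin{itemize}
\item[(F1)] A heavy part has degree at most two. If its degree is two, it contains exactly one heavy vertex.
\item[(F2)] A part containing a vertex of weight $d-3$ has degree at most three.
\item[(F3)] A part meets at most $\lambda$ rungs.
\end{itemize}
To see (F3), note that every part contains at most three heavy vertices. So a part and its at most $d$ neighbors together contain at most $\lambda$ of them, and these include the vertex $m_i$ of every rung that the part meets.

Fix a gadget $\Gamma$. Let $K_\Gamma$ be the subgraph induced by $\Gamma$ and its arms, and number the rungs of each arm starting from $\Gamma$. By (F3), a part that meets $\Gamma$ lies in $K_\Gamma$ and meets only rungs of index at most $\lambda$.

The \emph{tip} $T_j$ of arm $j$ is the set of vertices of that arm whose part meets its last rung. It is connected, and by (F3) it lies in the rungs of index at least $\lambda+2$. A part that meets $K_\Gamma$ but no last rung is contained in $K_\Gamma$; call such a part \emph{inner}. The inner parts and the tips partition $K_\Gamma$ into connected sets. Let $Q$ be the quotient.

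By (F3), no inner part is adjacent to two tips. So the degree of an inner part in $Q$ is at most its degree in $K/\W$, and (F1) and (F2) remain true for inner parts in $Q$. From now on, degrees and neighbors refer to $Q$. A vertex of $Q$ \emph{separates} two tips if it lies on every path between them.

\begin{claim}\label{cl:out}
Suppose a part $W$ contains both ports of arm $j$, and exactly one neighbor of $W$ lies in that arm. Then the arm is active.
\end{claim}
\begin{proof}
Put $W_0=W$ and let $W_1$ be this neighbor. Suppose we have found a path $W_0,\dots,W_i$ in which $W_1,\dots,W_{i-1}$ have degree two, and $W_i\ne T_j$. Each rail leads from a port in $W_0$ to $T_j$, so it meets $W_i$. A connected subset of the arm that meets both rails contains a rung. So $W_i$ is heavy, and by (F1) it has degree at most two. The rails continue to $T_j$, so $W_i$ has a second neighbor $W_{i+1}$, which extends the path.

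The path eventually reaches $T_j$. The vertex $m_{\lambda+1}$ can be reached from a port without entering $T_j$, and it is not in $W_0$. So it lies in an interior vertex $W_i$ of the path. This part contains a rung and, by (F1), only one heavy vertex. Hence it contains the middle rung.
\end{proof}

The part containing the source has weight at least $d-1$, so it has exactly one neighbor. By Claim~\ref{cl:out}, the arm of the source is active.

\begin{claim}\label{cl:in}
Suppose $\Gamma$ has at least two arms and arm $j$ is active. Let $M_j$ be the part containing its middle rung. Then $Q$ has a path that starts at $M_j$, leads away from $T_j$, and has these properties.
\begin{itemize}
\item Each of its vertices separates $T_j$ from every other tip.
\item Its last vertex is a tip or a light inner part.
\item Its other vertices are heavy inner parts of degree two.
\end{itemize}
\end{claim}
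\begin{proof}
The part $M_j$ is inner and heavy, and it separates $T_j$ from every other tip. Let $W$ be any part with these three properties. By (F1), $Q-W$ has exactly two components, each containing one neighbor of $W$. One component contains $T_j$, and the other contains all remaining tips. The neighbor in the second component again separates $T_j$ from every other tip. Move to this neighbor, and repeat for as long as the current vertex is inner and heavy.
\end{proof}

\begin{claim}\label{cl:junction}
If an input of a junction is active, then so is an output. If the junction is a fork, then its other input is active too.
\end{claim}
\begin{proof}
Apply Claim~\ref{cl:in} to the active input $j$. A tip does not separate the other two tips. So the path ends in a light inner part $W$ that separates $T_j$ from both other tips.

The $a$-rails, $x$ and the vertices $x_i$ form a connected set that meets all three tips. So do the $b$-rails, $y$ and the vertices $y_i$. Hence $W$ meets both sets. Since $W$ is connected and light, it contains $x_i$ and $y_i$ for some output $i$. Thus $W$ also separates $T_i$ from the other tips, and by (F2) it has degree at most three. It follows that $Q-W$ has exactly three components, each containing one tip and one neighbor of $W$. By Claim~\ref{cl:out}, the output $i$ is active.

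In a fork, $W$ separates the tips of the two inputs. So it meets the path formed by their $a$-rails and $x$. As $W$ is connected, light and contains $x_i$, it contains $x$. In the same way it contains $y$. Claim~\ref{cl:out} now applies to the other input.
\end{proof}

\begin{claim}\label{cl:conflict}
The two arms of a conflict are not both active.
\end{claim}
\begin{proof}
Suppose they are. Call an inner part a \emph{cut} if it separates $T_1$ from $T_2$. The \emph{$a$-side} is the path formed by the two $a$-rails and $x_1,c,x_2$. The \emph{$b$-side} is the path formed by the two $b$-rails and $y_1,c',y_2$. Every cut meets both sides. By (F1), a heavy cut contains exactly one heavy vertex.

Suppose the part of $q$ is a cut. Then it meets the path that follows the $a$-rail of arm $1$, passes through $x_1,p,y_2$, and follows the $b$-rail of arm $2$. As $q$ is its only heavy vertex, it can enter this path only along $cx_1$ or $c'y_2$. Therefore:
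\begin{equation}\label{eq:q}
\text{if the part of $q$ is a cut, it contains $\{c,x_1\}$ or $\{c',y_2\}$.}
\end{equation}
Symmetrically, if the part of $p$ is a cut, it contains $c$ or $c'$.

\emph{Case 1: there is no light cut.} The path of Claim~\ref{cl:in} for arm $1$ runs from $M_1$ to $T_2$ through heavy cuts of degree two. Both $p$ and $q$ can be reached from the middle rung of arm $1$ without entering $T_2$ or a rung of higher index. So their parts lie on this path, and they are two distinct cuts. The part of $p$ has no other heavy vertex. To meet the $a$-side it must therefore contain $x_1$ or $c$, and to meet the $b$-side it must contain $y_2$ or $c'$. This contradicts~\eqref{eq:q}.

\emph{Case 2: there is a light cut $W$.} A light cut meets both sides, so it contains $c$ and $c'$. Hence $W$ is the only light cut, and by (F2) it has degree at most three. By~\eqref{eq:q} and its symmetric version, the parts of $p$ and $q$ are not cuts.

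The paths of Claim~\ref{cl:in} for both arms end at $W$. So the component of $Q-W$ containing $T_j$ consists of cuts and of sets inside arm $j$. In particular it contains neither $p$ nor $q$. As $W$ has degree at most three, $p$ and $q$ lie together in a third component. This component contains a $p$--$q$ path that avoids $c$ and $c'$. Such a path crosses between the rails of some arm $j$, so it contains a whole rung of that arm. But $c$ is joined to the last rung of arm $j$ within the union of $W$ and the component of $T_j$, and any such connection meets every rung of the arm. This is a contradiction.
\end{proof}

Claims~\ref{cl:junction} and~\ref{cl:conflict}, together with the remark after Claim~\ref{cl:out}, prove Lemma~\ref{lem:backward}. We can now assemble the reduction.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Put $\Delta=2$ if $d<48$, and $\Delta=\lfloor\sqrt{d/12}\rfloor$ otherwise. In both cases $\Delta\ge2$ and $d<12(\Delta+1)^2\le\Delta^7$. So Lemma~\ref{lem:system} applies with $h=7\lceil\log n_H/\log d\rceil$.

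Convert the system into a weighted graph $K$. Use Lemma~\ref{lem:large} if $d\ge48$, and Lemmas~\ref{lem:forward} and~\ref{lem:backward} if $d<48$. A yes-instance gives a $w$-feasible witness structure of cost $\OO(r^2h)$, with an absolute constant. A no-instance gives no $w$-feasible witness structure. Now apply Lemma~\ref{lem:weights}. In both constructions, $s$ gets degree $d+1$ and every other vertex gets degree at most $d$.
\end{proof}

\section{A Lower Bound for the Algorithm and Its Converse}\label{sec:lb}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose one of the three algorithms exists, with the function $\varphi$ in its little-o term. We solve \MCC\ in $\FPT$ time. Given $(H,r)$, compute an integer $t\ge3$, depending only on $r$, with $\varphi(t)\ge Cr^2$. In each case we choose $d$ and some $k\ge k_0$, and apply Lemma~\ref{lem:gap} with $L=k+1$. The instance $(G,k,d)$ is then equivalent to $(H,r)$.

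(a) Here $d$ is fixed. Take $k=Cr^2\lceil\log n_H\rceil$. If $k<t$, then $n_H<2^t$ and we use brute force. Otherwise $2^{k/\varphi(k)}\le2n_H$.

(b) Take $d=\max\{3,\lceil n_H^{1/t}\rceil\}$ and $k=Cr^2t$. Then $k$ depends only on $r$, and $d^{k/\varphi(k)}\le d^t\le3^tn_H$.

(c) We may write the little-o term as $(\log d)/\varphi(d)$. Take $d=t$ and $k=k_0$. Then $d$ depends only on $r$, and $2^{k(\log d)/\varphi(d)}\le d^{\lceil\log n_H/\log d\rceil}\le dn_H$.

In each case the total time is a computable function of $r$ times $n_H^{\OO(1)}$.
\end{proof}

\subsection{The Converse}

Fix $d\ge3$. In this subsection, constants may depend on $d$. We cut a solution into $\OO(r)$ pieces of size $\OO(k/r)$, and search for compatible pieces with an algorithm for \MCC.

Let $D$ be the set of vertices of degree greater than $d$, and let $Y=N[D]$. By Observation~\ref{obs:basic}, we may reject unless the maximum degree is at most $d+k$ and $|Y|\le(d+1)(d+2)k+2k$. Let $r$ be an integer with $2\le r\le k$, to be chosen later, and put $z=\lceil k/r\rceil$. Call a vertex set \emph{anchored} if all its components, except possibly one, meet $Y$.

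\begin{lemma}\label{lem:anchored}
The anchored sets of size at most $(d+1)z$ can be listed in time $2^{\OO(z\log r)}n^{\OO(1)}$.
\end{lemma}
\begin{proof}
Since $|Y|=\OO(rz)$, there are $2^{\OO(z\log r)}$ choices for the intersection of the set with $Y$. Also choose a vertex of the exceptional component, if there is one. The rest of the set can be found by a graph search from these vertices. The search need not leave a vertex of $D$, since all its neighbors are in $Y$. At each other vertex, there are at most $2^d$ choices of the neighbors that belong to the set.
\end{proof}

\begin{lemma}\label{lem:pieces}
A yes-instance has a feasible witness structure of cost at most $k$, and a set $U\supseteq Y$ containing the closed neighborhood of every big part, with the following property. The set $U$ is partitioned into $\OO(r)$ \emph{pieces} of two kinds.
\begin{itemize}
\item A \emph{bundle} is an anchored union of parts, with at most $(d+1)z$ vertices.
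\item A \emph{fragment} is a subset of a big part, with fewer than $2z$ vertices. The fragments of a part can be ordered so that the first is connected, and each later fragment $Z$ has an \emph{attachment vertex} $a$, lying in an earlier fragment of that part, such that $Z\cup\{a\}$ is connected.
\end{itemize}
\end{lemma}
\begin{proof}
Take a feasible $\W$ of least cost. Let $X$ be the union of its big parts, and let $U=Y\cup N[X]$. Then $|U|=\OO(k)$. Every component of $G[X]$ meets $Y$. Otherwise all vertices in its closed neighborhood have degree at most $d$, and splitting the component into singletons would preserve feasibility and lower the cost. Hence every component of $G[U]$ meets $Y$.

Call a part \emph{large} if it has more than $z$ vertices. There are at most $2r$ large parts. Root a spanning tree of each. Repeatedly take a lowest vertex $a$ with at least $z$ proper descendants, and remove subtrees of its children with total size at least $z$ and less than $2z$. The remainder, followed by the removed sets in reverse order, gives the fragments of the part. There are $\OO(r)$ fragments in total.

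The other parts in $U$ induce a subgraph of $G/\W$ of maximum degree at most $d$. Each of its components meets $Y$ or is adjacent to a large part, so at most $2dr$ components avoid $Y$. Root a spanning tree of each component, at a part meeting $Y$ if there is one. Repeatedly remove a lowest subtree that holds more than $z$ vertices of $G$. Such a subtree is connected and holds at most $(d+1)z$ vertices, so it is a bundle. This happens $\OO(r)$ times.

The remainder of each component is empty, or is connected, contains the root and holds at most $z$ vertices. The $\OO(r)$ remainders that avoid $Y$ are bundles. Combine the other remainders greedily into $\OO(r)$ bundles of at most $2z$ vertices each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
One direction is Theorem~\ref{thm:lb}(a). For the other, assume $\FPT=\Wone$.

A \emph{candidate} for a bundle is an anchored set of size at most $(d+1)z$ with a $(d+1)$-coloring. Its \emph{classes} are its monochromatic components. The quotient $G/\W$ has a proper $(d+1)$-coloring, so the parts in a bundle arise as the classes of a candidate. A candidate for a fragment is a set of fewer than $2z$ vertices that is connected, or becomes connected after adding a specified attachment vertex. By Lemma~\ref{lem:anchored}, all candidates can be listed in time $2^{\OO(z\log r)}n^{\OO(1)}$.

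For a piece $Z_i$, let $B_i=Z_i$ if it is a fragment. For a bundle, let $B_i$ be the union of its classes of size at least two. We enumerate \emph{schemes}. A scheme specifies:
\begin{itemize}
\item the number $\ell=\OO(r)$ of pieces and the kind of each;
\item for each fragment, a label in $[\ell]$ and, unless it is the first fragment with that label, an earlier fragment with that label that is to contain its attachment vertex;
\item the number of classes of each bundle, and the numbers $|Z_i|$, $|Z_i\cap Y|$, $e_i=\sum_{v\in B_i}\deg(v)$ and $e_{ij}=\sum_{v\in B_i}|N(v)\cap Z_j|$ for all $i,j\in[\ell]$.
\end{itemize}
All these numbers are $\OO(k^2)$, so there are $k^{\OO(r^2)}$ schemes. The fragments with a common label together form one further class. We keep a scheme only if
\[
\sum_i|Z_i\cap Y|=|Y|,\qquad \sum_je_{ij}=e_i\ \text{ for all }i,\qquad \sum_i|Z_i|-(\text{number of classes})\le k .
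\]
For each such scheme we look for candidates $Z_1,\dots,Z_\ell$ that satisfy two conditions.
\begin{enumerate}
\item They are pairwise disjoint and match the scheme. The first fragment with each label is connected.
\item No $d+1$ edges with all ends in $\bigcup_iZ_i$ join one class to $d+1$ distinct other classes.
\end{enumerate}

By Lemma~\ref{lem:pieces}, a yes-instance has such a scheme and candidates. Conversely, suppose they exist. The classes, together with singletons for all remaining vertices, form a witness structure of cost at most $k$. By the two equations, $\bigcup_iZ_i$ contains $Y$ and every neighbor of a big class. So condition 2 bounds the degree of every big part and of every singleton in $D$. All other singletons already have degree at most $d$ in $G$. Hence the witness structure is feasible.

Given the scheme, any violation of condition 1 or 2 is visible on at most $2d+2$ pieces. Create a color for each nonempty set of at most $2d+2$ indices. The vertices of that color are the choices of candidates for these indices that show no violation. Join two vertices of different colors if they agree on their common indices. A multicolored clique in this graph is exactly a valid choice of all the candidates.

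The graph has $r^{\OO(1)}$ colors. By assumption, we can search it for a multicolored clique in time $g(r)\,2^{\OO(z\log r)}n^{\OO(1)}$, for a computable function $g$ that we may take to be increasing and time-constructible. Choose the largest $r$ with $r\le k^{1/4}$ and $g(r)\le k$. If there is no such $r\ge2$, then $k$ is bounded and we use Theorem~\ref{thm:alg}. The total running time is
\[
2^{\OO(\sqrt{k}\log k+k(\log r)/r)}\,n^{\OO(1)} .
\]
Since $r$ is a computable, nondecreasing and unbounded function of $k$, this is $2^{o(k)}n^{\OO(1)}$.
\end{proof}

\section{No Polynomial Lossy Kernel}\label{sec:kernel}

In this section we prove Theorem~\ref{thm:kernel}. We start with the positive part, which Belmonte et al.~\cite{BGHP} proved for connected graphs with a better size bound.

\begin{lemma}\label{lem:two}
For $d=2$, \MDC\ has a kernel with $\OO(k^3)$ vertices.
\end{lemma}
\begin{proof}
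Delete all components of maximum degree at most two. Then, while there is a path of $4k+3$ vertices of degree two, contract one of its edges.

This step is safe. Before and after it, the path has at least $4k+2$ vertices. So in any witness structure of cost at most $k$, two consecutive vertices of the path are singletons. Contracting or subdividing the edge between them passes from one graph to a copy of the other, and preserves feasibility and cost.

By Observation~\ref{obs:basic}, a yes-instance has at most $4k$ vertices of degree at least three, each of degree at most $k+2$. Every other vertex now lies on one of at most $4k(k+2)$ paths that start at these vertices, and each such path has length $\OO(k)$. So we may reject all larger instances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
For $d\le1$ the problem is solvable in polynomial time, and for $d=2$ we have Lemma~\ref{lem:two}. Fix $d\ge3$. Suppose there is a compression, or a $\rho$-approximate kernel, of size $\OO(k^c)$. Here $\rho(k)\le Ak^{1-\varepsilon}$ for an integer $A\ge1$. For a compression, take $A=\varepsilon=1$. We give an oracle protocol for the OR of $t=\ell^{\,b}$ instances of \MCC\ of length at most $\ell$, where $b=\lceil3c\lceil1/\varepsilon\rceil\rceil$.

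The first player discards malformed instances, and answers no if none remain. She pads each instance to exactly $\ell$ classes by adding universal vertices, each in a class of its own. She then forms the disjoint union $H$, class by class. A clique is connected, so $(H,\ell)$ is a yes-instance if and only if one of the given instances is. Since $n_H\le2\ell t$, the number $k_0$ in Lemma~\ref{lem:gap} is $\OO(\ell^2\log\ell)=\OO(\ell^3)$.

She sets $k=(Ak_0)^{\lceil1/\varepsilon\rceil}$, so that $k_0\le k$ and $\rho(k)k_0\le k$. She constructs $G$ by Lemma~\ref{lem:gap} with $L=k+1$. Then she applies the compression or kernel to $(G,k)$ and sends the output. This costs $\OO(k^c)=\OO(t)$ bits.

For a compression, the second player returns the answer. For an approximate kernel, he returns an optimal solution of the output, and she lifts it to a solution for $(G,k)$. If $(H,\ell)$ is a yes-instance, the lifted solution has value at most $\rho(k)k_0\le k$. Otherwise every feasible solution has value $k+1$. In both cases she learns the answer.

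By Proposition~\ref{prop:dvm}, \MCC\ is in $\mathsf{coNP}/\mathrm{poly}$. Hence $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that \MDC\ can be solved in time $2^{\OO(k\log d)}n^{\OO(1)}$, and that this exponent is optimal up to a constant factor unless $\FPT=\Wone$. We also showed that polynomial kernels, exact or lossy, exist only for $d\le2$ unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.

Three questions remain. First, the base $\binom{d+2}{2}$ is optimal for listing minimal solutions, but our lower bound does not determine the constant in the exponent for the decision problem. Is time $d^{(2-\varepsilon)k}2^{\OO(k)}n^{\OO(1)}$ possible? Second, Theorem~\ref{thm:lb} excludes $d^{o(k)}n^{\OO(1)}$ but not $n^{o(k)}$. Does the latter lower bound also follow from $\FPT\ne\Wone$? Third, our reduction needs $d\ge3$. Can the case $d=2$ be solved in time $2^{o(k)}n^{\OO(1)}$?

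\end{document}
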